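# A short real-variable proof of the existence and uniqueness of fast fronts in a delayed reaction–diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguerrea, Trofimchuk and Valenzuela proved that the monostable equation $u_t=\Delta u-u+g(u(t-h,x))$, with possibly non-monotone $g$, has exactly one positive travelling front for each large speed, provided its positive equilibrium is exponentially stable and globally attractive in the absence of diffusion. We give a short, self-contained proof of the full theorem. One contraction estimate gives both existence and uniqueness. The asymptotics at the leading edge, usually obtained by complex analysis, follow from a first integral and a positive kernel of mass less than one.

## 1. Introduction

### 1.1. The theorem

Consider
$$u_t(t,x)=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad x\in\mathbb R^N,\quad h\ge0 .$$
A planar wave $u=\phi(t+\nu\cdot x/c)$, with $|\nu|=1$ and speed $c>0$, is a solution exactly when
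$$\varepsilon^2\phi''(t)-\phi'(t)-\phi(t)+g(\phi(t-h))=0,\qquad t\in\mathbb R,\quad \varepsilon=1/c. \tag{1}$$
For $\varepsilon=0$ this becomes
$$x'(t)=-x(t)+g(x(t-h)). \tag{2}$$

Suppose that $g\in C^1([0,\infty),[0,\infty))$ has exactly two fixed points, $0$ and $\kappa>0$. Put
$$p=g'(0),\qquad \zeta=\max_{[0,\kappa]}g,\qquad L=\max_{[0,\zeta]}|g'| .$$
A *semi-wavefront* is a bounded positive solution of (1) with $\phi(-\infty)=0$. It is a *wavefront* if also $\phi(+\infty)=\kappa$.

The main theorem of [1] states that for each sufficiently large $c$ there is exactly one wavefront up to translation. Its hypotheses are:

- $p>1$, $g''$ exists and is bounded near $0$, and $g>0$ on $(0,\zeta]$;
- for (2), the equilibrium $0$ is hyperbolic, and $\kappa$ is exponentially stable and globally attractive.

We use only the following consequences of these hypotheses.

**(G)** $p>1$ and $g(u)=pu+O(u^2)$ as $u\to0$. Moreover, $g(u)>u$ on $(0,\kappa)$ and $g(u)<u$ on $(\kappa,\infty)$.

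**(H1)** For (2), $\kappa$ is Lyapunov stable and attracts every solution with strictly positive initial function.

**(H2)** There are $C,\gamma>0$ such that every solution of $v'(t)=-v(t)+g'(\kappa)v(t-h)$ satisfies $|v(t)|\le Ce^{-\gamma t}\max_{[-h,0]}|v|$ for $t\ge0$.

Here (H2) is the usual linearized form of exponential stability [9]. It forces $g'(\kappa)<1$, since otherwise $z+1=g'(\kappa)e^{-zh}$ has a root $z\ge0$. The sign conditions in (G) then follow from $p>1$ and the absence of other fixed points.

**Theorem.** *Assume* (G).

**(a)** *For every $c\ge\sqrt{8L}$, equation (1) has exactly one semi-wavefront up to translation.*

**(b)** *If* (H1) *and* (H2) *also hold, this semi-wavefront is a wavefront for all sufficiently large $c$.*

Every wavefront is a semi-wavefront, so this contains the theorem of [1].

### 1.2. Previous proofs

Faria, Huang and Wu [5] constructed fast waves by a Lyapunov–Schmidt reduction around a heteroclinic solution of (2). Faria and Trofimchuk [6] obtained positive ones, and later treated systems [7]. The uniqueness proof in [1] performs this reduction in a scale of Banach spaces and combines it with Laplace-transform asymptotics that are uniform in $\varepsilon$.

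A second route goes through semi-wavefronts.

- **Existence and persistence.** Ma [10], Trofimchuk and Trofimchuk [14], and Gomez, Prado and Trofimchuk [8] construct semi-wavefronts using Schauder's theorem and bound them away from zero at $+\infty$.
- **Uniqueness of fast waves.** Aguerrea, Gomez and Trofimchuk [2] extend the theory of Diekmann and Kaper [4]. They prove uniqueness above a speed determined by the Lipschitz constant of $g$. The proof uses the bilateral Laplace transform, contour shifting and an $L^2$ bootstrap.
- **Shorter uniqueness arguments.** The simplest one I know is due to Solar and Trofimchuk [13]. It covers all admissible speeds, but assumes $g(v)-g(u)\le p(v-u)$ for $u<v$, which [1] does not. It uses residue asymptotics, the location of complex characteristic roots, results of Mallet-Paret [11], and the exclusion of superexponentially small solutions. Solar [12] deduces uniqueness of fast waves from stability, assuming that their leading edges already agree in a weighted norm.

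### 1.3. What is new

The contribution is the proof. The bound $\sqrt{8L}$ is chosen for convenience, and the works above cover more speeds in part (a).

| Task | Earlier tools | Here |
|---|---|---|
| Existence | Lyapunov–Schmidt reduction or Schauder's theorem | One contraction (Lemma 1) |
| Leading-edge asymptotics | Laplace inversion or Tauberian theorems | A first integral and a geometric series (Lemma 4) |
| Uniqueness from asymptotics | Fredholm theory, bootstrap, or small-solution theory | The same contraction |

The main new step is Lemma 4. No complex characteristic root appears, and no heteroclinic solution of (2) is needed. Beyond calculus, we use only Banach's fixed point theorem, the Arzelà–Ascoli theorem, dominated convergence, and continuous dependence on initial data for (2).

Several ingredients are classical. Comparing solutions of a convolution equation in an exponential weight goes back to [4]. Integrating the profile equation to obtain integrability at $-\infty$ is standard; see [2, 3]. The modification of the kernel in Lemma 4 adapts Doeblin's minorization idea from the theory of Markov chains. A compactness argument related to Lemma 5 appears in [1, §5].

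## 2. The integral equation

Throughout, we assume (G) and $c^2\ge8L$. Note that $L\ge p>1$ and $\kappa\le\zeta\le L\kappa$.

Put $\sigma=\sqrt{1+4\varepsilon^2}$. The roots of $1+z-\varepsilon^2z^2$ are $-\alpha$ and $\beta$, where
$$\alpha=\frac2{1+\sigma}\in\left(\tfrac12,1\right),\qquad \beta=\frac{1+\sigma}{2\varepsilon^2}>c^2 .$$
Define
$$K(s)=\sigma^{-1}\min\{e^{-\alpha(s-h)},\,e^{\beta(s-h)}\}>0 .$$
By variation of constants, if $f$ is bounded and continuous, then $K*f$ is the only bounded solution of $\varepsilon^2x''-x'-x+f(t-h)=0$. So the bounded nonnegative solutions of (1) are those of
$$\phi=T\phi,\qquad T\phi:=K*g(\phi). \tag{3}$$

For $0\le z\le4L$, direct integration gives
$$K*e^{zt}=m(z)e^{zt},\qquad m(z)=\frac{e^{-zh}}{1+z-\varepsilon^2z^2}.$$
In particular $\int K=m(0)=1$. On $[0,4L]$ we have $\varepsilon^2z\le\frac12$, so $m$ is strictly decreasing and $m(z)\le(1+z/2)^{-1}$. Hence $pm(2L)<1<pm(0)$, and there is $\lambda\in(0,2L)$ with $pm(\lambda)=1$. We record that
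$$pm(\lambda)=1,\qquad pm(2\lambda)<1,\qquad 2Lm(4L)<1,\qquad \varepsilon^2\lambda<\tfrac14 . \tag{4}$$
We write $E(t)=e^{\lambda t}$, so that $pK*E=E$.

**Truncation.** If $\phi\ge0$ is a bounded solution of (3), then $S=\sup\phi$ satisfies $S\le\max_{[0,S]}g$. Since $g(u)<u$ for $u>\kappa$, this forces $S\le\zeta$. Also, $g$ maps $[0,\zeta]$ into itself. Replacing $g(u)$ in (3) by $g(\min\{u,\zeta\})$ therefore does not change the bounded nonnegative solutions.

We make this replacement. Then $g$ is $L$-Lipschitz and, for some $M>0$,
$$0\le g(u)\le\zeta,\qquad |g(u)-pu|\le Mu^2\qquad\text{for all }u\ge0. \tag{5}$$

**Derivative bounds.** We have $\int|K'|=2/\sigma\le2$, so
$$|(K*f)'|\le2\sup|f| . \tag{6}$$
Also $-K\le K'\le\beta K$ almost everywhere. Thus every nonnegative solution of (3) satisfies
$$|\phi'|\le2\zeta,\qquad -\phi\le\phi'\le\beta\phi,\qquad \phi(s)\le e^h\phi(t)\quad\text{for }t-h\le s\le t . \tag{7}$$
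The last inequality holds because $e^t\phi(t)$ is nondecreasing.

## 3. One contraction

We use the weighted norm
$$\|f\|=\sup_{t\in\mathbb R}\frac{|f(t)|}{e^{2\lambda t}+e^{4Lt}} .$$
The first exponential handles the leading edge, where $g'$ is close to $p$. The second handles the rest of the line, where only the Lipschitz bound is available.

**Lemma 1.** *There are $\delta>0$ and $\theta<1$ such that $\|T\phi-T\psi\|\le\theta\|\phi-\psi\|$ for all continuous $\phi,\psi\ge0$ with $\phi,\psi\le\delta$ on $(-\infty,0]$.*

*Proof.* By (4), we can choose $\ell>p$ with $\ell m(2\lambda)<1$. Choose $\delta\in(0,\kappa)$ with $|g'|\le\ell$ on $[0,\delta]$. Then for all $t$,
$$|g(\phi(t))-g(\psi(t))|\le\|\phi-\psi\|\,\bigl(\ell e^{2\lambda t}+2Le^{4Lt}\bigr).$$
Indeed, for $t\le0$ both Lipschitz constants $\ell$ and $L$ apply. For $t\ge0$ we use the constant $L$ and $e^{2\lambda t}\le e^{4Lt}$. Convolving with $K$ proves the claim with $\theta=\max\{\ell m(2\lambda),\,2Lm(4L)\}$. ∎

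**Corollary 2.** *Let $\phi,\psi\ge0$ solve (3) and vanish at $-\infty$. If $|\phi-\psi|\le Ce^{2\lambda t}$ on $\mathbb R$ for some $C$, then $\phi=\psi$.*

*Proof.* After a common translation, $\phi,\psi\le\delta$ on $(-\infty,0]$. Then $\|\phi-\psi\|\le\theta\|\phi-\psi\|<\infty$. ∎

**Proof of existence in (a).** Let $a=\min\{\delta/3,\,(1-\theta)/M\}$, and consider the complete metric space
$$X=\{\phi\in C(\mathbb R,[0,\infty)):\ \|\phi-aE\|\le a\}.$$
Every $\phi\in X$ satisfies $\phi\le3a\le\delta$ on $(-\infty,0]$, so Lemma 1 applies on $X$. By (5),
$$|T(aE)-aE|=|K*(g(aE)-paE)|\le Ma^2m(2\lambda)e^{2\lambda t}\le Ma^2e^{2\lambda t}.$$
Hence $\|T\phi-aE\|\le\theta a+Ma^2\le a$ for $\phi\in X$. So $T$ is a contraction of $X$ into itself and has a fixed point $\phi$.

We have $\phi\le\zeta$ by (5). Since $\phi\in X$, we also have $\phi(t)\sim ae^{\lambda t}$ as $t\to-\infty$. In particular $\phi(-\infty)=0$ and $g(\phi)\not\equiv0$. As $K>0$, it follows that $\phi=K*g(\phi)>0$ everywhere. ∎

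## 4. Integrability and persistence

Put $B=2+Lhe^h$ and $\eta=\kappa/(2B)$. These constants do not depend on $c$.

**Lemma 3.** *Every semi-wavefront $\phi$ is integrable on $(-\infty,0]$ and satisfies $\phi(t)\ge\eta$ for all large $t$.*

*Proof.* Let
$$V(t)=\phi(t)-\varepsilon^2\phi'(t)+\int_{t-h}^tg(\phi(s))\,ds .$$
Equation (1) says that
$$V'(t)=g(\phi(t))-\phi(t).$$
By (7), $V(-\infty)=0$. Near $-\infty$ we have $V'\ge\frac{p-1}2\phi>0$. Integrating shows that $\phi$ is integrable at $-\infty$, and that $0<V(t_0)<\kappa/2$ for some $t_0$.

By (7), $g(u)\le Lu$, and $2\varepsilon^2\zeta\le\kappa/4$, we have
$$\phi-\kappa/4\le V\le B\phi .$$
So whenever $V(t)$ lies in $[V(t_0),\kappa/2]$, the value $\phi(t)$ lies in $[V(t_0)/B,\,3\kappa/4]$. On this compact subset of $(0,\kappa)$, the function $g(u)-u$ has a positive minimum. Thus $V$ passes $\kappa/2$ in finite time and cannot return to that level. From then on, $\phi\ge V/B\ge\eta$. ∎

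## 5. The leading edge and uniqueness

In this section $c$ is fixed. The notation $O(f)$ means a function bounded in absolute value by a constant times $f$ **on all of $\mathbb R$**. The constants may depend on $c$ and $\phi$.

**Lemma 4.** *Every semi-wavefront satisfies $\phi=aE+O(E^2)$ for some $a\ge0$.*

*Proof.* Put $y=\phi/E>0$ and $r=g(\phi)-p\phi$, so that $|r|\le M\phi^2$. Using (4), set
$$A=1-2\varepsilon^2\lambda>\tfrac12,\qquad b=pe^{-\lambda h}=1+\lambda-\varepsilon^2\lambda^2,$$
and define the linear operator
$$Ju(t)=Au(t)-\varepsilon^2u'(t)+b\int_{t-h}^tu(s)\,ds .$$
Substituting $\phi=Ey$ into (1) gives
$$(Jy)'(t)=Ay'(t)-\varepsilon^2y''(t)+b\bigl(y(t)-y(t-h)\bigr)=e^{-\lambda t}r(t-h).$$
Thus $Jy$ is a first integral of the linearized equation. For the nonlinear equation, (7) gives
$$|(Jy)'|\le Me^{2h}\,\phi\,y . \tag{8}$$

*Step 1: $y$ is bounded.* By Lemma 3, there is $\tau$ with $Me^{2h}\int_{-\infty}^\tau\phi\le A/2$. Since $y(+\infty)=0$, the function $y$ attains its maximum over $[-n,\infty)$ at some point $t_n$, and $y'(t_n)\le0$.

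Suppose $y$ is unbounded. Then $y(t_n)\to\infty$ and $t_n\to-\infty$. Once $t_n<\tau$, the definition of $J$ and (8) give
$$Ay(t_n)\le Jy(t_n)\le Jy(\tau)+Me^{2h}\int_{t_n}^\tau\phi\,y\le Jy(\tau)+\frac A2\,y(t_n).$$
This bounds $y(t_n)$, a contradiction.

*Step 2: choice of $a$.* Now $\phi=O(E)$, and (8) gives $(Jy)'=O(E)$. So $Jy(-\infty)$ exists and $Jy=Jy(-\infty)+O(E)$. Since $J1=A+bh>0$, we can put
$$a=\frac{Jy(-\infty)}{A+bh},\qquad w=y-a .$$
Both $w$ and $w'$ are bounded, by Step 1 and (7).

Let $P(s)=pK(s)e^{-\lambda s}$. Then $P*1=1$ and $P*E=pm(2\lambda)E$. Divide the equation $\phi=pK*\phi+K*r$ by $E$ and use $r=O(E^2)$. This gives $y=P*y+O(E)$. Altogether,
$$w=P*w+O(E),\qquad Jw=O(E). \tag{9}$$

*Step 3: $w=O(E)$.* The kernel $P$ has mass exactly one. We use the second relation in (9) to lower that mass.

We have $|P'|\le(\beta+\lambda)P$ almost everywhere. Consequently $P(s)\le e^{(\beta+\lambda)h}P(t)$ for $t-h\le s\le t$. So $|JP|$ is at most a constant times $P$, and for a small $\omega>0$,
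$$Q:=P-\omega JP\ge0\quad\text{almost everywhere}.$$
The operator $J$ commutes with convolution. More precisely, Fubini's theorem and integration by parts give
$$Q*u=P*u-\omega\,P*(Ju)\qquad\text{for }u=1,\ E,\ w .$$
The integrals converge and the boundary terms vanish because $0<2\lambda<\beta$.

Since $JE\ge(A-\varepsilon^2\lambda)E\ge0$, the cases $u=1$ and $u=E$ give
$$Q*1\le\rho,\qquad Q*E\le\rho E,\qquad \rho:=\max\{1-\omega(A+bh),\ pm(2\lambda)\}<1 .$$
The case $u=w$, together with (9), gives $w=Q*w+O(E)$. Thus $|w|\le Q*|w|+CE$ for some $C$. Iterating $n$ times, we obtain
$$|w|\le\rho^n\sup|w|+C(1+\rho+\dots+\rho^{n-1})E .$$
Letting $n\to\infty$ gives $w=O(E)$, that is, $\phi=aE+O(E^2)$. Finally, $a=y(-\infty)\ge0$. ∎

**Proof of uniqueness in (a).** If $a=0$ in Lemma 4, then Corollary 2 with $\psi=0$ gives $\phi=0$, which is impossible. So $a>0$, and a translation makes $a=1$. Two semi-wavefronts normalized in this way differ by $O(e^{2\lambda t})$. By Corollary 2 they coincide. ∎

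## 6. Convergence to $\kappa$

Assume now (H1) and (H2). All solutions of (2) and (3) below take values in $[0,\zeta]$, where the truncation did not alter $g$.

**Lemma 5.** *For all sufficiently large $c$, the only solution of (3) with $\eta\le\psi\le\zeta$ on $\mathbb R$ is $\psi\equiv\kappa$.*

*Proof.* Otherwise there are speeds $c_n\to\infty$, with kernels $K_n$, and corresponding solutions $\psi_n\not\equiv\kappa$ with values in $[\eta,\zeta]$. Let $d_n=\sup|\psi_n-\kappa|>0$, and translate so that $|\psi_n(0)-\kappa|\ge d_n/2$. Put
$$v_n=\frac{\psi_n-\kappa}{d_n},\qquad f_n=\frac{g(\psi_n)-\kappa}{d_n}.$$
Then $v_n=K_n*f_n$, $|v_n|\le1$ and $|f_n|\le L$. By (6), $|v_n'|\le2L$.

By the Arzelà–Ascoli theorem, we may pass to a subsequence along which $d_n\to d\ge0$ and $v_n\to v$ locally uniformly. Here $|v|\le1$ and $|v(0)|\ge\frac12$. Moreover $f_n\to f$ pointwise, where
$$f=\frac{g(\kappa+dv)-\kappa}{d}\quad\text{if }d>0,\qquad f=g'(\kappa)v\quad\text{if }d=0 .$$
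We have $K_n(s)\le e^{-|s-h|/2}$ and $K_n(s)\to e^{-(s-h)}\mathbf 1_{\{s>h\}}$ for $s\ne h$. Dominated convergence gives $v(t)=\int_{-\infty}^te^{-(t-s)}f(s-h)\,ds$. Hence
$$v'(t)=-v(t)+f(t-h)\qquad\text{on }\mathbb R .$$

*Case $d=0$.* Applying (H2) from the initial time $-s$ gives $|v(0)|\le Ce^{-\gamma s}$ for every $s>0$. This contradicts $|v(0)|\ge\frac12$.

*Case $d>0$.* The function $x=\kappa+dv$ is a Lipschitz solution of (2) on $\mathbb R$. It satisfies $\eta\le x\le\zeta$ and $|x(0)-\kappa|\ge d/2$. Choose $s_k\to-\infty$ such that $x(s_k+\cdot)$ converges in $C[-h,0]$ to some $\chi\ge\eta$.

By stability, $\kappa$ has an open neighbourhood $U$ in $C([-h,0],[0,\infty))$ such that solutions starting in $U$ stay within $d/4$ of $\kappa$. By attractivity, the solution starting from $\chi$ has its segment in $U$ at some time $t_*$. By continuous dependence, $x(s_k+t_*+\cdot)\in U$ for all large $k$. Taking $k$ so large that $s_k+t_*<0$ gives $|x(0)-\kappa|\le d/4$, a contradiction. ∎

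**Proof of (b).** Fix $c$ as in Lemma 5, let $\phi$ be the semi-wavefront, and take any sequence $t_n\to+\infty$. By (7) and the Arzelà–Ascoli theorem, a subsequence of $\phi(t_n+\cdot)$ converges locally uniformly to some $\psi$. This limit solves (3) by dominated convergence, and $\eta\le\psi\le\zeta$ by Lemma 3. So $\psi\equiv\kappa$ by Lemma 5.

Thus every sequence $t_n\to+\infty$ has a subsequence along which $\phi(t_n)\to\kappa$. Therefore $\phi(+\infty)=\kappa$, and the theorem is proved. ∎
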